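\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\J}{\mathcal J}
\newcommand{\Pl}{\mathsf T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[The periodic Zakharov system at the critical regularity]
{A weighted Strichartz estimate and the periodic Zakharov system at the critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all Sobolev exponents for which the Zakharov system on $\T^d$, $d\ge5$, is locally well-posed with an analytic solution map. The range contains the scaling critical point $(s,\ell)=(\frac{d-3}2,\frac{d-4}2)$, and the data may be large. On $\T^4$ we lower the threshold $s>\frac34$ of Kinoshita--Nakamura--Sanwal to $s>\frac7{10}$. The main tool is an $L^2$ estimate for periodic Schr\"odinger waves in which the weight is the modulus of a solution of the wave equation. For $d\ge5$ it is scale invariant, and it takes the place of the endpoint Strichartz estimate, which is not available on the torus.
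\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and main results}
This paper concerns the initial value problem
\begin{equation}\label{Z}
\begin{cases}
i\partial_tu+\Delta u=nu,\\
\partial_t^2n-\Delta n=\Delta|u|^2,\\
(u,n,\partial_tn)|_{t=0}=(u_0,n_0,n_1)\in\mathcal H^{s,\ell}:=H^s\times H^\ell\times H^{\ell-1}
\end{cases}
\end{equation}
on $\T^d=(\R/2\pi\Z)^d$, with $u$ complex and $n$ real. This is Zakharov's model for Langmuir turbulence. Its critical exponents, in the sense of Ginibre--Tsutsumi--Velo \cite{GTV}, are $(s,\ell)=(\frac{d-3}2,\frac{d-4}2)$.

The Euclidean theory was developed in \cite{OT,GTV,BHHT,BH,BGHN}, among other works. Candy--Herr--Nakanishi \cite{CHN} proved that on $\R^d$, $d\ge4$, there is an analytic local flow if and only if
\begin{equation}\label{range}
\begin{gathered}
\ell\ge\tfrac d2-2,\qquad 2s\ge\ell+\tfrac d2-1,\qquad \ell-1\le s\le\ell+2,\\
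(s,\ell)\ne(\tfrac d2,\tfrac d2-2),\ (\tfrac d2,\tfrac d2+1).
\end{gathered}
\end{equation}
Their proof rests on the endpoint Strichartz estimate in $L^2_tL_x^{2d/(d-2)}$.

In the periodic case, dimension one was treated by Bourgain \cite{Bo94} and Takaoka \cite{Ta}, and higher dimensions by Kishimoto \cite{Ki}. For $d\ge3$ and $\ell=s-\frac12$, Kishimoto's condition $s>\frac{d-1}2$ was later relaxed as follows.

\begin{theorem}[Theorem 1.2 in \cite{KNS}]\label{t:KNS}
The system \eqref{Z} is locally well-posed in $\mathcal H^{s,s-1/2}(\T^d)$ for $s>\frac12$ if $d=3$, for $s>\frac34$ if $d=4$, and for $s>\frac{d-3}2$ if $d\ge5$.
\end{theorem}

The estimates behind this theorem have since been studied on waveguides by Deng--Wang--Wang--Zhao \cite{DWWZ}. Wang \cite{Wa} obtained bilinear versions, with an $\varepsilon$-loss, and applied them to the interactions in \eqref{Z} between separated frequencies.

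We call \eqref{Z} \emph{analytically well-posed} in $\mathcal H^{s,\ell}$ if every datum has a neighborhood on which, for some $T>0$, there is a real-analytic solution map into $C([0,T];\mathcal H^{s,\ell})$. The solutions are unique in an auxiliary space, specified in Section \ref{s:wp}. Our main result is that the whole Euclidean range, with its boundary, persists on $\T^d$ for $d\ge5$.

\begin{theorem}\label{t:main}
Let $d\ge5$ and assume \eqref{range}. Then \eqref{Z} is analytically well-posed in $\mathcal H^{s,\ell}(\T^d)$. In particular, this holds for data of any size in the critical space $\mathcal H^{\frac{d-3}2,\frac{d-4}2}(\T^d)$.
\end{theorem}

The same method improves Theorem \ref{t:KNS} in dimension four.

\begin{theorem}\label{t:four}
The system \eqref{Z} is analytically well-posed in $\mathcal H^{s,\ell}(\T^4)$ if $\ell>\frac15$, $2s>\ell+\frac65$ and $\ell-1\le s\le\ell+2$. On the line $\ell=s-\frac12$ the condition is $s>\frac7{10}$.
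\end{theorem}

No exponent can be added to Theorem \ref{t:main}.

\begin{theorem}\label{t:neg}
Let $d\ge4$ and suppose that \eqref{range} fails. Then there is no $T>0$ for which the solution map, defined on small smooth data, extends to a $C^2$ map from a neighborhood of $0$ in $\mathcal H^{s,\ell}$ to $C([0,T];\mathcal H^{s,\ell})$.
\end{theorem}

Several cases of Theorem \ref{t:neg} are contained in \cite{Ki,KNS}.

\begin{remark}
We do not settle the two lowest dimensions. On the line $\ell=s-\frac12$, the case $d=3$, $s=\frac12$ and the case $d=4$, $\frac12\le s\le\frac7{10}$ are not covered. The Appendix shows that the endpoint $d=4$, $s=\frac12$ would imply a uniform $L^4$ bound for the Laplace eigenfunctions on $\T^3$.
\end{remark}

\subsection{Results from decoupling theory}
We use two known results. Put $p_d=\frac{2(d+1)}{d-1}$ and $\Gamma=\{(-|\xi|,\xi)\in\R^{1+d}:|\xi|\sim1\}$. Estimates containing $\varepsilon$ hold for every $\varepsilon>0$, with constants depending on it.

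\begin{theorem}[Theorems 1.1 and 1.2 in \cite{BD}]\label{t:BD}
The inequality
\[
\Big\|\sum_\theta F_\theta\Big\|_{L^q}^2\lesssim L^\varepsilon\sum_\theta\|F_\theta\|_{L^q}^2
\]
holds when each $\widehat{F_\theta}$ is supported within $O(L^{-2})$ of $\theta$, in the following two cases.
\begin{enumerate}
\item The $\theta$ are boundedly overlapping sectors of $\Gamma$ of aperture $\sim L^{-1}$, and $q=p_d$.
\item The $\theta$ are boundedly overlapping caps of diameter $\sim L^{-1}$ on the graph in $\R^m$ of a function on the unit ball with bounded $C^3$ norm and Hessian comparable to the identity, and $q=p_m$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Shell Strichartz estimate, \cite{KNS}]\label{t:shell}
Let $1\le K\le N$. If $\hat f$ is supported in the intersection of a ball of radius $K$ with a shell $\{||k|-a|\le1\}$, where $a\sim N$, then
$\|e^{it\Delta}f\|_{L^{p_d}(\T^{1+d})}\lesssim K^\varepsilon\|f\|_{L^2}$.
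\end{theorem}

The factor $K^\varepsilon$ cannot be removed, as is shown in \cite{KNS}.

\subsection{A Strichartz estimate with a wave as the weight}
Throughout the paper,
\[
\ell_0=\tfrac d2-2\quad(d\ge5),\qquad \ell_0\text{ is a fixed number greater than }\tfrac15\quad(d=4).
\]

\begin{theorem}\label{t:weight}
Let $d\ge4$. If $\hat f$ is supported in $\{|k|\sim N\}$ and $\hat g$ in $\{|k|\lesssim N\}$, then
\[
\int_0^1\!\int_{\T^d}|e^{\pm it|\nabla|}g|\,|e^{it\Delta}f|^2\,dx\,dt\lesssim\|g\|_{H^{\ell_0}}\|f\|_{L^2}^2 .
\]
\end{theorem}

Consequently, the trilinear paraboloid--cone estimate of \cite{KNS} holds with the constant $N^{d/2-2}$ in place of $N^{d/2-2+\varepsilon}$ for $d\ge5$. For $d=4$ it holds with $N^{1/5+\varepsilon}$ in place of $N^{1/4+\varepsilon}$.

In \cite{KNS} the two waves are separated by H\"older's inequality. For $d=5$ this uses Theorem \ref{t:shell} and the wave Strichartz estimate both at their critical exponent $3$, so there is no room for the usual removal of $\varepsilon$. We show that the two estimates cannot be saturated on the same set. A set which saturates the wave estimate must be dense in some light plank, whereas a count of lattice points shows that a Schr\"odinger wave carries little mass on such a plank. This gives a power gain except where the wave is nearly as large as Bernstein's inequality permits. There only the major arcs matter, and we sum them without loss, using that a wave cannot focus strongly at many separated times.

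Section \ref{s:pre} sets up the function spaces. Section \ref{s:key} proves Theorem \ref{t:weight} in a form which applies to nonlinear solutions. Theorems \ref{t:main} and \ref{t:four} are proved in Section \ref{s:wp}, and Theorem \ref{t:neg} in Section \ref{s:neg}.

\section{Preliminaries}\label{s:pre}

If $c_0,c_1$ are the means of $n_0,n_1$, then $(e^{i(c_0t+c_1t^2/2)}u,\,n-c_0-c_1t)$ is again a solution. We may therefore assume $c_0=c_1=0$. With $w=n+i|\nabla|^{-1}\partial_tn$, the system becomes
\begin{equation}\label{Z2}
u=S(t)u_0+\J_S(u\re w),\qquad w=W(t)w_0+\J_W(|\nabla||u|^2),
\end{equation}
where $S(t)=e^{it\Delta}$, $W(t)=e^{-it|\nabla|}$ and
\[
\J_SF=-i\int_0^tS(t-t')F(t')\,dt',\qquad \J_WG=-i\int_0^tW(t-t')G(t')\,dt'.
\]
Theorems \ref{t:main} and \ref{t:four} both follow once \eqref{Z2} is solved in $H^s\times H^\ell$ for
\begin{equation}\label{range0}
\begin{gathered}
\ell\ge\ell_0,\qquad2s\ge\ell+\ell_0+1,\qquad\ell-1\le s\le\ell+2,\\
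(s,\ell)\ne(\ell_0+2,\ell_0),\ (\ell_0+2,\ell_0+3).
\end{gathered}
\end{equation}
For $d=4$ one chooses $\ell_0$ so that the first two inequalities are strict.

The letters $K,M,N$ denote dyadic numbers $\ge1$. The Littlewood--Paley projection $P_N$ has symbol supported in $N/2\le|k|\le2N$, or in $|k|\le2$ if $N=1$. A function with spectrum in this set is said to have frequency $N$. We write $u_N=P_Nu$, $2^*=\frac{2d}{d-2}$ and $2_*=\frac{2d}{d+2}$. Mixed norms $L^qL^r$ are taken over $I\times\T^d$, where $I=[0,T]$ and $T\le1$. No constant depends on $T$. The letter $c$ denotes small positive constants.

For right-continuous $\phi$ from $I$ to a Hilbert space, let
\[
\|\phi\|_{V^2}=\sup_t\|\phi(t)\|+\sup_{t_0<t_1<\cdots}\Big(\sum_j\|\phi(t_{j+1})-\phi(t_j)\|^2\Big)^{1/2}.
\]
We use the embedding $V^2\subset U^q$ for $q>2$ \cite[Section 2]{HHK}. It says that $\phi=\sum_ic_i\phi_i$ with $\sum|c_i|\lesssim_q\|\phi\|_{V^2}$, where each $\phi_i$ is an atom: a step function $\sum_j1_{I_j}g_j$ with disjoint intervals $I_j$ and $\sum\|g_j\|^q\le1$. We also have
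\begin{equation}\label{GN}
\|\phi\|_{V^2}\lesssim\|\phi\|_{L^\infty}+\|\phi\|_{L^2}^{1/2}\|\phi'\|_{L^2}^{1/2}.
\end{equation}
To see this, apply the Gagliardo--Nirenberg inequality to $\phi$ minus its mean on each $[t_j,t_{j+1}]$, and sum by Cauchy--Schwarz.

\begin{definition}
Let $\delta>0$ be small, depending on $s,\ell,\ell_0$. Define $p$ by $\frac dp=\frac d2-2-\delta$ if $d\ge5$, and let $p=\infty$ if $d=4$. In both cases $\frac dp\le\ell_0-\delta$. Set
\begin{gather*}
\|w\|_{V_W}=\|W(-t)w\|_{V^2},\qquad\|w\|_{\mathcal V}^2=\sum_KK^{2\ell_0}\|w_K\|_{V_W}^2,\\
\|u\|_{Z_N}^2=\sup_{\|w\|_{\mathcal V}\le1}\int_{I\times\T^d}|P_{\le2^{10}N}w|\,|u|^2,\\
\|u\|_{X^0_N}=\|u\|_{L^\infty L^2}+N^{-1-\delta}\|u\|_{L^2L^p}+\|u\|_{Z_N},\\
\|u\|_{X_N}=\|u\|_{X_N^0}+N^{-1}\|(i\partial_t+\Delta)u\|_{L^2L^2},\\
\|w\|_{Y_K}=\|w\|_{V_W}+K^{-1}\|(i\partial_t-|\nabla|)w\|_{L^2L^2}.
\end{gather*}
The Banach spaces $X^s\subset C(I;H^s)$ and $Y^\ell\subset C(I;H^\ell)$ are given by
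\[
\|u\|_{X^s}^2=\sum_NN^{2s}\|u_N\|_{X_N}^2,\qquad\|w\|_{Y^\ell}^2=\sum_KK^{2\ell}\|w_K\|_{Y_K}^2.
\]
\end{definition}

Restriction to a subinterval does not increase these norms, because a weight can be continued as a free wave. Since $H^{\ell_0}\subset L^{d/2}$, the inequalities of H\"older and Bernstein give, for $u$ of frequency $N$,
\begin{gather}
N^{-1-\delta}\|u\|_{L^2L^p}+\|u\|_{Z_N}\lesssim\|u\|_{L^2L^{2^*}}\lesssim N\|u\|_{L^2L^2},\label{emb}\\
\|u\|_{L^2L^\infty}\lesssim N^{\ell_0+1}\|u\|_{X_N}.\label{Linf}
\end{gather}

Let $\eta\in C_c^\infty(\R)$ satisfy $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. For $R\ge1$ put
\[
\mathcal K_R(t,x)=\sum_{k\in\Z}\eta(k/R)e^{i(kx-k^2t)},\qquad\Phi_R(t)=\sup_x|\mathcal K_R(t,x)|.
\]
Every $t$ lies in an arc $\frac t{2\pi}=\frac aq+\beta$ with $(a,q)=1$, $q\le R$ and $|\beta|\le\frac1{qR}$. On this arc, Weyl's bound (\cite[Lemma 3.18]{Bo93}, see also \cite{KV}) reads
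\begin{equation}\label{Weyl}
\Phi_R(t)\lesssim R\,q^{-1/2}(1+R^2|\beta|)^{-1/2}.
\end{equation}
Summing over the arcs gives
\begin{equation}\label{moment}
\int_{-2\pi}^{2\pi}\Phi_R^b\,dt\lesssim R^{b-2}\quad(b>4),\qquad\int_{-2\pi}^{2\pi}\Phi_R^4\,dt\lesssim R^2\log(2R).
\end{equation}

\begin{lemma}\label{l:str}
We have $\|S(t)f_N\|_{L^2L^p}\lesssim N^{1+\delta}\|f_N\|_{L^2}$ and, for $|\chi|\le1$,
\begin{equation}\label{ret}
\Big\|\int_I\chi(t,t')S(t-t')F_N(t')\,dt'\Big\|_{L^2L^p}\lesssim N^{2+2\delta}\|F\|_{L^2L^{p'}}.
\end{equation}
On an interval $J$ of length at most $1/N$ with left endpoint $t_J$,
\begin{equation}\label{short}
\Big\|\int_{t_J}^tS(t-t')F_N(t')\,dt'\Big\|_{L^2_JL^{2^*}}\lesssim\|F_N\|_{L^2_JL^{2_*}}.
\end{equation}
\end{lemma}

\begin{proof}
By interpolation, $\|S(t)P_N\|_{L^{p'}\to L^p}\lesssim\Phi_{2N}(t)^{d-2d/p}$. Thus \eqref{ret} follows from \eqref{moment} and Young's inequality, and the first claim follows by $TT^*$. For $|t|\le1/N$, \eqref{Weyl} gives $\Phi_{2N}(t)^d\lesssim|t|^{-d/2}$. The abstract theorem of Keel--Tao \cite[Theorem 1.2]{KT} then gives \eqref{short}, as in \cite{BGT}.
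\end{proof}

\section{The weighted estimate: Proof of Theorem \ref{t:weight}}\label{s:key}

Theorem \ref{t:weight} follows by summing the next estimate over $K$, with $\phi$ constant and $w$ a free wave. The two signs are exchanged by conjugating the wave. The gain has the same form as in the work of Herr--Tataru--Tzvetkov \cite{HTT}.

\begin{proposition}\label{p:key}
Let $d\ge4$, $K\lesssim N$ and $\gamma=\frac KN+\frac1K$. Let $w$ have frequency $K$. Let $u=S(t)\phi(t)$, where $\phi$ has frequency $N$ and is constant on each interval $[\frac jN,\frac{j+1}N)$. Then
\[
\int_{I\times\T^d}|w||u|^2\lesssim K^{\ell_0}\gamma^c\|w\|_{V_W}\|\phi\|_{V^2}^2 .
\]
\end{proposition}

We may take $I=[0,1]$. By Bernstein's inequality we may also assume that $K$ is large. Divide each side of $[0,1)\times[0,2\pi)^d\subset\R^{1+d}$ into $K$ equal half-open intervals, and call the resulting boxes \emph{cubes}. For a family $\E$ of cubes define
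\[
A(\E)=K^{-d}\sup_g\sum_{Q\in\E}\sup_Q|W(t)g|^2,\qquad
B(\E)=K^2\sup_f\sum_{Q\in\E}\int_Q|S(t)f|^2,
\]
where $g$ and $f$ are unit vectors in $L^2$ of frequency $K$ and $N$, respectively.

For $\omega\in S^{d-1}$ let $x^\perp$ be the component of $x$ orthogonal to $\omega$, and put
\[
\Pl_{\rho,\omega}=\{(t,x):|x\cdot\omega-t|\le1,\ |x^\perp|\le\rho,\ |t|\le\rho^2\}.
\]
For $1\le\rho\le K^{1/2}$, a \emph{$\rho$-plank} is a translate of some $K^{-1}\Pl_{\rho,\omega}$. Let $\nu_\rho(\E)$ be the largest number of cubes of $\E$ which meet one $\rho$-plank.

\subsection{Large values of waves}
The first lemma is the conical analogue of an inequality of Carbery--Iliopoulou--Wang \cite{CIW}. Such inequalities are known consequences of refined decoupling \cite{GIOW}; see \cite{Or} for the cone in $\R^3$ and \cite{CLPY} for a weighted formulation. We give a direct proof.

\begin{lemma}\label{l:cone}
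Let $\rho\ge1$, $r=\frac{d+1}2$ and $H\ge0$. If $\hat F$ is supported within $O(\rho^{-2})$ of $\Gamma$, then
\[
\int_{\R^{1+d}}|F|^2H\lesssim\rho^{-2+\varepsilon}\sup_{z,\omega}\|H\|_{L^r(z+\Pl_{\rho,\omega})}\|F\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
Fix an integer $m\ge1/\varepsilon$ and let $L=\rho^{1/m}$. The case $\rho\lesssim1$ is immediate, so we assume that $L$ is large. Intersecting $S^{d-1}$ with dyadic cubes of side $\sim L^{-j}$ gives nested partitions of generations $j=1,\dots,m$. Generation $0$ is the whole sphere. For a set $\theta$ of generation $j$, let $F_\theta$ be the part of $F$ with $\xi/|\xi|\in\theta$, and let $\Pl_\theta=\Pl_{L^j,\omega}$ for some $\omega\in\theta$. Then $\Pl_\theta\subset C\Pl_{\theta'}$ for every descendant $\theta'$ of $\theta$.

We construct weights $H_\theta$, starting with $H$ in generation $0$. Let $\theta$ be of generation $j<m$. Tile $\R^{1+d}$ by the lattice translates $U_i$, $i\in\Z^{1+d}$, of a parallelepiped comparable to $L^2\Pl_\theta$. Let $\psi_i$ be Schwartz functions adapted to $U_i$, with $|\psi_i|\ge1$ on $U_i$ and Fourier support in the dual box. The Lorentz rescaling which opens $\theta$ to unit aperture maps the Fourier supports of $\psi_iF_{\theta'}$, for the children $\theta'$ of $\theta$, to sets as in Theorem \ref{t:BD}(1). Since $\frac2{p_d}+\frac1r=1$,
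\begin{align*}
\int|F_\theta|^2H_\theta&\lesssim L^\varepsilon\sum_{\theta'}\sum_i\|H_\theta\|_{L^r(U_i)}\|\psi_iF_{\theta'}\|_{L^{p_d}}^2
\lesssim L^\varepsilon\sum_{\theta'}\sum_ih_i\|F_{\theta'}\|_{L^{p_d}(U_i)}^2,
\end{align*}
where $h_i=\sum_{i'}\langle i'\rangle^{-d-2}\|H_\theta\|_{L^r(U_{i+i'})}$. By duality we can choose $H_{\theta'}\ge0$ such that, for all $i$,
\[
\|H_{\theta'}\|_{L^r(U_i)}=h_i,\qquad\int_{U_i}|F_{\theta'}|^2H_{\theta'}=h_i\|F_{\theta'}\|^2_{L^{p_d}(U_i)}.
\]
Thus $\int|F_\theta|^2H_\theta\lesssim L^\varepsilon\sum_{\theta'}\int|F_{\theta'}|^2H_{\theta'}$. If $\theta_*\subset\theta'$ is of generation $m$, then $\Pl_\theta\subset C\Pl_{\theta_*}$, and Minkowski's inequality gives
\[
\sup_z\|H_{\theta'}\|_{L^r(z+L^2\Pl_{\theta_*})}\lesssim\sup_z\|H_\theta\|_{L^r(z+L^2\Pl_{\theta_*})}.
\]

The Fourier support of $F_{\theta_*}$ lies in a fixed dilate of the dual box of $\Pl_{\theta_*}$. Hence $|F_{\theta_*}|^2\lesssim|F_{\theta_*}|^2*\zeta$ for an $L^1$-normalized, rapidly decaying $\zeta$ adapted to $\Pl_{\theta_*}$. As $|\Pl_{\theta_*}|^{1/r}\sim\rho^2$,
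\[
\int|F_{\theta_*}|^2H_{\theta_*}\lesssim\rho^{-2}\sup_z\|H_{\theta_*}\|_{L^r(z+\Pl_{\theta_*})}\|F_{\theta_*}\|_{L^2}^2 .
\]
Finally, $L^2\Pl_{\theta_*}$ is covered by $O(L^{4r})$ translates of $\Pl_{\theta_*}$. Combining the $m$ steps and summing over $\theta_*$ proves the claim with the constant $C_\varepsilon^m\rho^{-2+\varepsilon}L^4\lesssim\rho^{-2+5\varepsilon}$.
\end{proof}

\begin{lemma}\label{l:A}
For $1\le\rho\le K^{1/2}$,
\begin{equation}\label{A1}
A(\E)\lesssim\rho^\varepsilon\nu_\rho(\E)^{\frac2{d+1}}+\rho^{1-d}\#\E,
\end{equation}
and the last term can be omitted if $\rho=K^{1/2}$. If every cube of $\E$ meets one of the slices $\{t=t_i\}$, where the $t_i$ are $K^{-1/2}$-separated, then
\begin{equation}\label{A2}
A(\E)\lesssim1+K^{-\frac{d-1}4}\#\E .
\end{equation}
\end{lemma}

\begin{proof}
Choose points $z_Q\in Q$. By $TT^*$ it suffices to bound the norm of the positive semidefinite matrix $(\mathcal W(z_Q-z_{Q'}))$, where
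$\mathcal W(t,x)=K^{-d}\sum_k\chi(k/K)e^{i(k\cdot x-t|k|)}$
and $\chi\ge0$ is a smooth annular cutoff. Poisson summation and stationary phase give
\[
|\mathcal W(t,x)|\lesssim\langle Kt\rangle^{-\frac{d-1}2}\sum_{j\in\Z^d}\big\langle K(|x+2\pi j|-|t|)\big\rangle^{-d-1}.
\]
Schur's test now yields \eqref{A2}.

For \eqref{A1}, group the points into time intervals $J$ of length $\rho^2/K$. There is only one group if $\rho=K^{1/2}$. Entries joining non-adjacent groups are $O(\rho^{1-d})$. By positivity, the remaining block tridiagonal matrix has norm at most three times that of the largest diagonal block.

To bound a diagonal block, let $\psi$ be a Schwartz function adapted to $J\times[0,2\pi]^d$, with $|\psi|\ge1$ there and Fourier support in $\{|\tau|\le K/\rho^2,\ |\xi|\le1\}$. Let $g$ be a unit vector with spectrum in $|k|\sim K$. Then $F(z)=(\psi\,W(\cdot)g)(z/K)$ satisfies the hypothesis of Lemma \ref{l:cone}, and $\|F\|_{L^2}^2\lesssim\rho^2K^d$. Since $\hat F$ has bounded support,
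\[
\sum_Q|F(Kz_Q)|^2\lesssim\int|F|^2H,\qquad H(z)=\sum_Q\langle z-Kz_Q\rangle^{-d-2}.
\]
We have $H\lesssim1$, and the integral of $H$ over any translate of $\Pl_{\rho,\omega}$ is $O(\nu_\rho(\E))$. Lemma \ref{l:cone} completes the proof.
\end{proof}

\subsection{Lattice points near a sphere}

\begin{lemma}\label{l:count5}
Let $d\ge5$, $R\ge1$, $a\in\R$, $\xi_0\in\Z^d$ and $y\in\R^d$ with $|\xi_0-y|\gtrsim N$. Then
\[
\#\{\xi\in\Z^d:|\xi-\xi_0|\le R,\ ||\xi-y|^2-a|\le1\}\lesssim R^{d-2}\Big(\frac1R+\frac RN\Big)^{1/8}.
\]
\end{lemma}

\begin{proof}
Let $z=2(\xi_0-y)$. We may assume $|z_1|\gtrsim N$. Take a Schwartz function $\varphi\ge1_{[-1,1]}$ with $\hat\varphi$ supported in $[-1,1]$. By Fourier inversion, the number of points is at most a constant times
\[
\int_{-1}^1\prod_{j=1}^d|\mathcal K_R(t,-z_jt)|\,dt\le\Big(\int\varphi(t)|\mathcal K_R(t,-z_1t)|^8dt\Big)^{\frac18}\Big(\int_{-1}^1\Phi_R^{\frac{8(d-1)}7}dt\Big)^{\frac78}.
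\]
Since $8(d-1)/7>4$, the second factor is $O(R^{d-11/4})$ by \eqref{moment}.

Write $|\mathcal K_R(t,x)|^8=\sum c_{m}e^{i(m_1x-m_2t)}$, where $|m_2|\lesssim R^2$. By Plancherel's theorem and \eqref{moment},
$|c_m|\lesssim\int_{\T^2}|\mathcal K_R|^8\lesssim R\int_{\T}\Phi_R^6\lesssim R^5$.
Only pairs with $|m_1z_1+m_2|\le1$ contribute to the first factor, and there are $O(1+R^2/N)$ of them. The first factor is therefore $O(R^{3/4}(1/R+R/N)^{1/8})$.
\end{proof}

\begin{lemma}\label{l:count4}
Let $N\gtrsim R^2\ge1$. Let $\Lambda\subset\Z^4$ lie in a cylinder of radius $R$ and length $2R^2$. Suppose that $|\xi-y|\sim N$ and $||\xi-y|^2-a|\le1$ on $\Lambda$. Then $\#\Lambda\lesssim R^{12/5+\varepsilon}$.
\end{lemma}

\begin{proof}
Cut the cylinder into pieces of length $L\in[R,R^2]$, and let $\Lambda'$ be the part of $\Lambda$ in one piece. We claim that
\begin{equation}\label{piece}
\#\Lambda'\lesssim R^\varepsilon\big((L^3R^2/N)^{3/5}+(LR^2)^{1/2}\big).
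\end{equation}
Translate so that $0\in\Lambda'$. Put $m=4$ if $\Lambda'$ spans $\R^4$. Otherwise put $m=3$ and work in a three-dimensional subspace containing $\Lambda'$. The function $f=\sum_{\xi\in\Lambda'}e^{i\xi\cdot x}$ satisfies
\begin{equation}\label{Lp}
\|f\|_{L^{p_m}(\T^4)}\lesssim R^\varepsilon(\#\Lambda')^{1/2}.
\end{equation}
Indeed, unless $\#\Lambda'\lesssim1$, the set lies within $O(1/\varrho)$ of a sphere of radius $\varrho\gg1$ in this $m$-dimensional space. Let $L'=\min(L,\varrho)$, and split $\Lambda'$ into $O(1)$ sets of diameter $\ll L'$. Dilate each by $1/L'$ tangentially and by $\varrho/L'^2$ normally. Then Theorem \ref{t:BD}(2) applies with parameter $L'$, and each cap contains $O(1)$ points. Averaging over large balls gives \eqref{Lp}. For $m=3$ we use here that $p_3=4$, so that the averages over the subspace and over $\T^4$ count the same additive quadruples.

By Cauchy--Schwarz,
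\[
(\#\Lambda')^4\lesssim\#(\Lambda'+\Lambda')\|f\|_{L^4}^4\le\#(\Lambda'+\Lambda')(\#\Lambda')^{4-p_m}\|f\|_{L^{p_m}}^{p_m}.
\]
Hence $\#\Lambda'\lesssim R^\varepsilon\#(\Lambda'+\Lambda')^{2/p_m}$, where $2/p_4=\frac35$ and $2/p_3=\frac12$.

The set $\Lambda'+\Lambda'$ lies in a cylinder of radius $O(R)$ and length $O(L)$. It also lies in a slab of width $O(L^2/N)$, because $2|\xi\cdot y|\le|\xi|^2+2$ on $\Lambda'$. We now use Blichfeldt's inequality: a convex body whose lattice points affinely span the ambient space contains $O(\text{volume}/\text{covolume})$ of them. Applied in the span of $\Lambda'$, where the covolume is at least $1$, it gives $\#(\Lambda'+\Lambda')\lesssim L^3R^2/N$ if $m=4$ and $\#(\Lambda'+\Lambda')\lesssim LR^2$ if $m=3$. This proves \eqref{piece}.

Let $\omega$ be the direction of the axis. On $\Lambda$ the quantity $|(\xi-y)^\perp|^2$ varies by $O(NR)$, and hence so does $((\xi-y)\cdot\omega)^2$. Therefore $O(1+\min(R^2,\sqrt{NR})/L)$ pieces meet $\Lambda$. Take $L=R$ if $N\le R^{14/5}$, and $L=R^{6/5}$ otherwise. Then $R^{-\varepsilon}\#\Lambda$ is bounded in the two cases by a constant times
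\[
R^{5/2}N^{-1/10}+RN^{1/2}\qquad\text{and}\qquad R^{133/50}N^{-1/10}+R^{12/5},
\]
respectively. Both are $O(R^{12/5})$.
\end{proof}

\subsection{The mass of a Schr\"odinger wave on a family of cubes}
Put
\[
b(\rho)=\rho^2\Big(\frac\rho K+\frac K{\rho N}\Big)^{1/8}\quad(d\ge5),\qquad b(K^{1/2})=K^{7/10+\varepsilon}\quad(d=4).
\]
For $d\ge5$ we have $b(1)=\gamma^{1/8}$ and $b(\rho)\lesssim\rho^{15/8}$.

\begin{lemma}\label{l:B}
For every family of cubes,
\begin{equation}\label{B1}
B(\E)\lesssim K^\varepsilon(\#\E)^{\frac2{d+1}}.
\end{equation}
If all cubes of $\E$ meet one $\rho$-plank, where $\rho=K^{1/2}$ if $d=4$, then
\begin{equation}\label{B2}
B(\E)\lesssim b(\rho).
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ be the union of the cubes. We have $1_E\lesssim1_E*\psi_K$ for some $\psi_K\ge0$ with $\int\psi_K\lesssim1$ and space-time Fourier support in a ball of radius $K$. In $\int(1_E*\psi_K)|S(t)f|^2$, two frequencies $\xi,\xi'$ interact only if $|\xi-\xi'|\le K$ and $||\xi|-|\xi'||\lesssim K/N\lesssim1$. By almost orthogonality and translation invariance, $B(\E)$ changes by at most a constant factor if we require that
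\begin{equation}\label{loc}
\hat f\text{ is supported in a ball of radius }\min(K,N)\text{ and in a shell of width }1.
\end{equation}
H\"older's inequality and Theorem \ref{t:shell} then give $B(\E)\lesssim K^{2+\varepsilon}|E|^{2/(d+1)}$, which is \eqref{B1}.

For \eqref{B2}, let $\omega$ be the direction of the plank and let $R=K/\rho$. Majorize $1_E$ on $\R^{1+d}$ by a function of integral $O(R^{-d-1})$ with Fourier support in
\[
\{|\xi\cdot\omega|\le K,\ |\xi^\perp|\le R,\ |\tau+\xi\cdot\omega|\le K/\rho^2\}.
\]
Expanding $|S(t)f|^2$ and using Schur's test, we get $B(\E)\lesssim K^2R^{-d-1}\mathcal N$. Here $\mathcal N$ is the largest number of lattice points $|\xi|\sim N$, in a cylinder of radius $R$ and length $2K$, for which $|\xi-\omega/2|^2$ lies in an interval of length $2K/\rho^2$.

If $d\ge5$, cover these points by $O(\rho)$ balls of radius $R$ centered among them, and cover the interval by $O(K/\rho^2)$ unit intervals. Lemma \ref{l:count5} gives $\mathcal N\lesssim R^{d-1}(1/R+R/N)^{1/8}$. If $d=4$, Lemma \ref{l:count4} gives $\mathcal N\lesssim K^{6/5+\varepsilon}$. Both bounds yield \eqref{B2}.
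\end{proof}

\subsection{The level sets of the weight}
Normalize $\|w\|_{V_W}$ to be a small constant, so that $|w|\le K^{d/2}$. For dyadic $\mu\ge1$, let $\X_\mu$ be the family of cubes with
\[
\tfrac12\mu^{-1}K^{d/2}<\sup_Q|w|\le\mu^{-1}K^{d/2}.
\]
For a $U^q$ atom $\sum1_{I_j}g_j$ with $q>2$, we have
$\sum_{Q\in\E}\sum_j\sup_Q|W(t)g_j|^q\le(K^dA(\E))^{q/2}$.
The embedding $V^2\subset U^q$ therefore gives
\begin{equation}\label{level}
\#\E\lesssim(\mu^2A(\E))^{1+\varepsilon}\qquad\text{for every }\E\subset\X_\mu .
\end{equation}
Combining this with \eqref{A1} for $\rho=\min(\#\X_\mu,K^{1/2})$, we obtain
\begin{equation}\label{size}
\#\X_\mu\lesssim\mu^{p_d+\varepsilon}\lesssim\mu^4 .
\end{equation}
Neither bound loses a power of $K$.

\begin{proposition}\label{p:level}
We have $K^{d/2-2}\mu^{-1}B(\X_\mu)\lesssim K^{\ell_0}(\gamma/\mu)^c$.
\end{proposition}

\begin{proof}
Write $B=B(\X_\mu)$. Conservation of mass gives $B\le K^2$.

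\emph{Step 1: bounds with a loss of $K^\varepsilon$.} Let $\mu\le K^3$, and let $\lessapprox$ denote an inequality up to $C_\varepsilon K^\varepsilon$. Take $f$ attaining $B$, and arrange the numbers $K^2\int_Q|S(t)f|^2$, $Q\in\X_\mu$, in decreasing order. For some $j$, the $j$-th one is $\gtrsim B/(j\log K)$. Let $\E$ consist of the first $j$ cubes. Lemma \ref{l:B} gives
\begin{equation}\label{pig}
B^{\frac{d+1}2}\lessapprox j,\qquad\nu_\rho(\E)\lessapprox jb(\rho)/B .
\end{equation}
By \eqref{level} and \eqref{A1},
\[
j\lessapprox\mu^2\big(jb(\rho)/B\big)^{\frac2{d+1}}+\mu^2\rho^{1-d}j .
\]
Whenever the last term is absent or can be absorbed, this and \eqref{pig} imply
\begin{equation}\label{combine}
B^{\frac{d^2+3}4}\lessapprox Bj^{\frac{d-1}2}\lessapprox\mu^{d+1}b(\rho).
\end{equation}

For $d=5$, take $\rho=\min(K^{\varepsilon'}\mu^{1/2},K^{1/2})$ with $\varepsilon'>0$ arbitrarily small. Then \eqref{combine} holds and gives $B^7\lessapprox K^{2\varepsilon'}\mu^{6+15/16}$. Hence $B\lessapprox\mu^{111/112}$. For $d\ge6$, \eqref{B1} and \eqref{size} already give $B\lessapprox\mu^{4/5}$. Using $B\le K^2$ for $\mu>K^3$, we conclude that
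\begin{equation}\label{goal}
B\lesssim\mu^{1-c}
\end{equation}
whenever $d\ge5$ and $\mu\ge K^{1/32}$.

For $d=4$, take $\rho=K^{1/2}$, so that $B^{19/4}\lessapprox\mu^5K^{7/10}$. The trivial bound $\nu_\rho\lesssim\rho^5$ in \eqref{A1} also gives $B^{5/2}\lessapprox j\lessapprox\mu^2K$. Multiplying this by the square of the previous bound yields $B^{12}\lessapprox\mu^{12}K^{12/5}$. Thus, for all $\mu$,
\[
B/\mu\lesssim\min(K^{1/5+\varepsilon},K^2/\mu)\lesssim K^{\ell_0}(K\mu)^{-c}.
\]
This proves the proposition for $d=4$.

\emph{Step 2: proof of \eqref{goal} for $d\ge5$ and $\mu\le K^{1/32}$.} As in \cite{Bo93,KV}, the largest values are treated by the circle method. By \eqref{size}, $\#\X_\mu\lesssim K^{1/8}$. Let $E_t\subset\T^d$ be the slice of $\bigcup\X_\mu$ at time $t$, and let $m(t)$ be the number of cubes in it. Then $|E_t|\sim m(t)K^{-d}$.

By \eqref{loc} we may insert a multiplier $\Pi$ with symbol $\prod_i\eta((\xi_i-\xi_i^0)/K)$, where $\xi^0\in\Z^d$. Galilean invariance gives $\|S(t)\Pi\|_{L^1\to L^\infty}\lesssim\Phi_K(t)^d$. Hence
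\[
\|1_{E_t}S(t-t')\Pi1_{E_{t'}}\|_{L^2\to L^2}\lesssim\min\Big(1,\sqrt{m(t)m(t')}\,\big(\Phi_K(t-t')/K\big)^5\Big).
\]
We use $\min(1,x)\le x^{9/20}$, $TT^*$, and Schur's test with the function $m^{9/40}$. This gives
\[
B\lesssim K^2\sup_{t\in[0,1]}\int_{-1}^1m(t-t')^{9/20}\big(\Phi_K(t')/K\big)^{9/4}dt'.
\]
On the arc around $a/q$ the last factor is $O(q^{-9/8}(1+K^2|\beta|)^{-9/8})$, by \eqref{Weyl}.

An interval of length $1/K$ meets $O(1+D^2/K)$ arcs with $q\sim D$. The arcs with $q>K^{1/4}$ therefore contribute at most a constant times
\[
\#\X_\mu\sum_{K^{1/4}\lesssim D\le K,\ D\text{ dyadic}}(1+D^2/K)D^{-9/8}\lesssim\#\X_\mu\,K^{-1/8}\lesssim1.
\]

For $q\le K^{1/4}$ and fixed $t,\beta$, the times $t_{a/q}=t-2\pi(a/q+\beta)$ are $K^{-1/2}$-separated. By \eqref{A2}, the cubes of $\X_\mu$ which meet these slices form a family with $A\lesssim1$. So \eqref{level} gives $\sum m(t_{a/q})\lesssim\mu^{2+\varepsilon}$. By H\"older's inequality,
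\[
\sum_{a/q}m(t_{a/q})^{9/20}q^{-9/8}\lesssim\mu^{9/10+\varepsilon}\Big(\sum_qq^{1-45/22}\Big)^{11/20}\lesssim\mu^{9/10+\varepsilon}.
\]
Since $K^2\int(1+K^2|\beta|)^{-9/8}d\beta\lesssim1$, we obtain \eqref{goal}.

\emph{Step 3: the gain in $\gamma$.} Let $d\ge5$. Applying \eqref{B2} with $\rho=1$ to each cube and using \eqref{size}, we get $B\lesssim\mu^4\gamma^{1/8}$. A geometric mean of this and \eqref{goal}, with most of the weight on \eqref{goal}, finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{p:key}}
Let $\|\phi\|_{V^2}=1$. If $N>K^3$, freeze $\phi$ at the left endpoints of the dyadic intervals of length $K^{-3}$. This changes $u$ by at most $K^{-3/2}$ in $L^2L^2$, and the error contributes $O(K^{d/2-3})$, which is acceptable. We may thus assume that $\phi$ is constant on the dyadic intervals of length $1/\min(N,K^3)$. By \eqref{size}, the cubes of $\X_\mu$ meet $m\lesssim\mu^4\gamma^{-2}$ of these intervals. Let $\phi_0,\dots,\phi_{m-1}$ be the corresponding values, in the order of time.

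We use the Rademacher--Menshov decomposition. With $[i]_l=2^l\lfloor2^{-l}i\rfloor$,
\[
\phi_i=\phi_0+\sum_{0\le l\le\log_2m}(\phi_{[i]_l}-\phi_{[i]_{l+1}}).
\]
For each $l$, the summand is a step function whose nonzero values are increments of $\phi$ over non-overlapping intervals. The squares of their norms add up to at most $1$. Applying the definition of $B$ to each step, we obtain
\[
\int_{\bigcup\X_\mu}|w||u|^2\lesssim K^{d/2-2}\mu^{-1}B(\X_\mu)\log^2(2m)\lesssim K^{\ell_0}(\gamma/\mu)^c\log^2(2+\mu/\gamma).
\]
Summation over $\mu$ completes the proof. \qed

\section{Proof of Theorems \ref{t:main} and \ref{t:four}}\label{s:wp}

\subsection{Linear estimates}
Summing Proposition \ref{p:key} over $K$, we have
\begin{equation}\label{step}
\|S(t)\phi(t)\|_{Z_N}\lesssim\|\phi\|_{V^2}
\end{equation}
for the step functions $\phi$ considered there. Together with Lemma \ref{l:str}, this gives $\|S(t)f_N\|_{X_N}\lesssim\|f_N\|_{L^2}$.

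\begin{lemma}\label{l:lin}
We have
\[
\|\J_SF_N\|_{X_N^0}\lesssim\min\big(\|F\|_{L^1L^2},\ N^{1+\delta}\|F\|_{L^2L^{p'}}\big).
\]
If $|F|\le|P_{\le2^{10}N}w|^{1/2}G$ with $\|w\|_{\mathcal V}\le1$, then $\|\J_SF_N\|_{X_N}\lesssim\|G\|_{L^2L^2}$.
\end{lemma}

\begin{proof}
The $L^1L^2$ bound follows from the free estimate and Minkowski's inequality. In the other two cases put $a(J)=N^{1+\delta}\|F\|_{L^2_JL^{p'}}$ and $a(J)=\|G\|_{L^2_JL^2}$, respectively, and assume $a(I)=1$. Bernstein's or H\"older's inequality gives
\[
N^{-1}\|F_N\|_{L^2L^2}\lesssim\|F_N\|_{L^2L^{2_*}}\lesssim1.
\]
The dual of the free estimate gives $\|\int_JS(-t)F_N\,dt\|_{L^2}\lesssim a(J)$ for every interval $J$. Since $a^2$ is additive, $\phi(t)=\int_0^tS(-t')F_N\,dt'$ satisfies $\|\phi\|_{V^2}\lesssim1$. This controls the $L^\infty L^2$ norm.

With $[t]=\lfloor Nt\rfloor/N$, write
\[
i\J_SF_N=\int_{[t]}^tS(t-t')F_N(t')\,dt'+S(t)\phi([t]).
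\]
By \eqref{short}, the first term is bounded in $L^2L^{2^*}$, which suffices by \eqref{emb}. The second is bounded in $Z_N$ by \eqref{step}. In the first case, its $L^2L^p$ norm is controlled by \eqref{ret}.

In the second case, pair $S(t)\phi([t])$ with $F'\in L^2L^{p'}$. The result is
\[
\int_I\langle F(t'),S(t')\phi^\sharp(t')\rangle\,dt',\qquad\phi^\sharp(t')=\int_{I\cap\{t\ge[t']+1/N\}}S(-t)F_N'(t)\,dt .
\]
As above, the step function $\phi^\sharp$ has $V^2$ norm $O(N^{1+\delta}\|F'\|_{L^2L^{p'}})$. Cauchy--Schwarz and \eqref{step} bound the pairing by the same quantity.
\end{proof}

\subsection{Bilinear estimates}
Write $M\approx N$ if $\frac1{16}\le M/N\le16$. The other interactions are non-resonant. We treat them by the normal form method, as in \cite{GN,BGHN}.

\begin{lemma}\label{l:bil}
Let $u_M,v_N,w_K$ have norm at most $1$ in $X_M,X_N,Y_K$, respectively.
\begin{enumerate}
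\item If $M\approx N$, then $\|\J_SP_N(u_M\re w)\|_{X_N}\lesssim\|P_{\le64\min(M,N)}w\|_{\mathcal V}$ for every $w$.
\item If $M\not\approx N$, then $P_N(u_M\re w_K)$ vanishes unless $K\sim\max(M,N)$, and
\[
\|\J_SP_N(u_M\re w_K)\|_{X_N}\lesssim K^{-1}M^{\ell_0+1}\min(M,K/M)^\delta .
\]
\item If $M\le N$, then $\|\J_WP_K|\nabla|\re(v_N\overline{u_M})\|_{Y_K}\lesssim M^{\ell_0+1}(N/M)^\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma \ref{l:lin} and the definition of $Z_M$. For the other parts, let
\[
F=(i\partial_t+\Delta)u_M,\qquad F'=(i\partial_t+\Delta)v_N,\qquad G=(i\partial_t-|\nabla|)w_K.
\]
Their $L^2L^2$ norms are at most $M$, $N$ and $K$. With $\frac1r=\frac12-\frac1p$, Bernstein's inequality gives
\begin{equation}\label{Fr}
\|F\|_{L^2L^r}\lesssim M^{\ell_0+1-\delta},\qquad\|F\|_{L^2L^\infty}+M\|u_M\|_{L^\infty L^\infty}\lesssim M^{\ell_0+3}.
\end{equation}

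(2) We treat $w_Ku_M$. The term $\overline{w_K}u_M$ differs only in signs. Let $k$ and $\xi$ be the frequencies of the two factors. Let $\Omega$ be the bilinear multiplier with symbol $(|k|+|\xi|^2-|k+\xi|^2)^{-1}$, followed by $P_N$. On the relevant set this symbol equals $K^{-2}$ times a uniformly smooth, compactly supported function of $(k,\xi)/K$. By Fourier inversion, $K^2\Omega$ is an absolutely convergent superposition of products of translates, and so it obeys H\"older's inequality. We have
\[
\J_SP_N(w_Ku_M)=\Omega(w_K,u_M)-S(t)\Omega(w_K,u_M)(0)-\J_S\big[\Omega(G,u_M)+\Omega(w_K,F)\big].
\]
By \eqref{Linf} and \eqref{Fr}, each of
\[
\|\Omega(w_K,u_M)\|_{L^\infty L^2},\qquad N\|\Omega(w_K,u_M)\|_{L^2L^2},\qquad\|\Omega(G,u_M)\|_{L^1L^2}
\]
is $O(K^{-1}M^{\ell_0+1})$. Moreover,
\begin{align*}
N^{1+\delta}\|\Omega(w_K,F)\|_{L^2L^{p'}}&\lesssim K^{-1}M^{\ell_0+1}(K/M)^\delta,\\
\|\Omega(w_K,F)\|_{L^1L^2}&\lesssim K^{-1}M^{\ell_0+1}(M^2/K).
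\end{align*}
We use the first of these if $M^2>K$ and the second otherwise. Lemma \ref{l:lin} and \eqref{emb} then give the bound in $X_N^0$.

It remains to estimate $N^{-1}\|P_N(w_Ku_M)\|_{L^2L^2}$. If $M<N$, this is $O(K^{-1}M^{\ell_0+1})$ by \eqref{Linf}. If $M>N$, then $K\sim M$, and it is at most a constant times
\[
\|w_Ku_M\|_{L^2L^{2_*}}\le\|w_K\|_{L^\infty L^{d/2}}^{1/2}\big\||w_K|^{1/2}u_M\big\|_{L^2L^2}\lesssim K^{\ell_0}.
\]

(3) The $L^2L^2$ part of the norm is $O(M^{\ell_0+1})$ by \eqref{Linf}. Suppose first that $M\approx N$. By duality, the $V_W$ norm is controlled by the pairings of $\re(v_N\overline{u_M})$ with the functions $\sum_j1_{[t_j,t_{j+1})}W(t)|\nabla|P_Kg_j$, where $\sum\|g_j\|_{L^2}^2\le1$. These have $\mathcal V$ norm $O(K^{\ell_0+1})$, and only $K\le8N$ occurs. Cauchy--Schwarz and the definitions of $Z_M,Z_N$ give the claim.

If $M\not\approx N$, then $K\sim N$. We treat $v_N\overline{u_M}$, its conjugate being similar. Dividing by the resonance function as in (2) gives a bilinear multiplier $\Theta$, obeying H\"older's inequality with constant $O(N^{-1})$, such that
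\begin{equation}\label{NF}
(i\partial_t-|\nabla|)\Theta(v_N,\overline{u_M})=P_K|\nabla|(v_N\overline{u_M})+\Theta(F',\overline{u_M})-\Theta(v_N,\overline F).
\end{equation}
In $L^1L^2$, the last two terms are bounded by a constant times
\[
N^{-1}\big(\|F'\|_{L^2L^2}\|u_M\|_{L^2L^\infty}+\|v_N\|_{L^2L^p}\|F\|_{L^2L^r}\big)\lesssim M^{\ell_0+1}(N/M)^\delta .
\]
The function $\Theta(v_N,\overline{u_M})$ is $O(M^{\ell_0+1})$ in $L^\infty L^2$ and $O(N^{-1}M^{\ell_0+1})$ in $L^2L^2$. By \eqref{Linf} and \eqref{Fr}, the right side of \eqref{NF} is $O(NM^{\ell_0+1})$ in $L^2L^2$. Hence \eqref{GN} gives $\|\Theta(v_N,\overline{u_M})\|_{V_W}\lesssim M^{\ell_0+1}$. Applying $\J_W$ to \eqref{NF} finishes the proof.
\end{proof}

\begin{proposition}\label{p:bil}
Let $\ell\ge\ell_0$, and let $\delta$ be sufficiently small. If $0<s\le\ell+1$ and $(s,\ell)\ne(\ell_0+1,\ell_0)$, then
\begin{align}
\|\J_S(u\re w)\|_{X^s}&\lesssim\|u\|_{X^s}\|w\|_{Y^\ell},\label{S1}\\
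\|\J_S(u\,|\nabla|\im w)\|_{X^{s-1}}&\lesssim\|u\|_{X^s}\|w\|_{Y^\ell}\qquad\text{if also }s>1.\label{S2}
\end{align}
If $s>\ell$ and $2s\ge\ell+\ell_0+1$, then
\begin{equation}\label{W1}
\|\J_W|\nabla|\re(v\bar u)\|_{Y^\ell}\lesssim\|u\|_{X^s}\|v\|_{X^s}.
\end{equation}
For fixed $w$, the operator norm in \eqref{S1} tends to $0$ as $T\to0$. For fixed $u$, the same holds in \eqref{W1}, and also in \eqref{S1} if $s<\ell+1$.
\end{proposition}

\begin{proof}
We multiply the bounds of Lemma \ref{l:bil} by the Sobolev weights. In \eqref{S1}, the terms with $M\gtrsim N$ carry the factor $(N/M)^s$, and Schur's test applies. The other terms have $K\sim N$ and carry the factor
\[
(M/N)^{\ell+1-s}M^{\ell_0-\ell}\min(M,N/M)^\delta .
\]
Its sum over $M$ is bounded if $\delta<\max(\ell+1-s,\ell-\ell_0)$. In \eqref{S2} the only change is that $(N/M)^s$ becomes $(N/M)^{s-1}$.

In \eqref{W1}, the terms with $M\approx N\gtrsim K$ and those with $M\ll N\sim K$ carry the factors
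\[
(K/N)^\ell N^{\ell+\ell_0+1-2s}\qquad\text{and}\qquad(M/N)^{s-\ell-\delta}M^{\ell+\ell_0+1-2s},
\]
respectively. These are summable in the same way.

For the last assertions we may assume, by density, that the fixed function has bounded spectrum. Note that $\|\J_SF\|_{X^s}\lesssim\|F\|_{L^2H^s}$ and $\|\J_WG\|_{Y^\ell}\lesssim\|G\|_{L^2H^\ell}$. For fixed $w$ this gives the operator norm $O(T^{1/2})$. For fixed $u$, it gives $O_{N_0}(T^{1/2})$ on the frequencies $\le N_0$ of the other function. When $N_0$ is large, the factors displayed above show that the higher frequencies contribute $O(N_0^{-c})$.
\end{proof}

\subsection{Conclusion of the proof}
Assume \eqref{range0}. We distinguish three cases.

\smallskip
(1) \underline{$\ell<s<\ell+1$}. With $z=(u,w)$, the system \eqref{Z2} reads $z=z_0+\mathcal B(z,z)$. Here $z_0$ is the free solution, and $\mathcal B$ is a symmetric real-bilinear map on $X^s\times Y^\ell$, bounded uniformly in $T$. By Proposition \ref{p:bil}, $\|\mathcal B(z,\cdot)\|\to0$ as $T\to0$ for each fixed $z$.

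Fix a datum, with free evolution $z_*$. The equation for $y=z-z_*$ is
\[
y=(z_0-z_*)+\mathcal B(z_*,z_*)+2\mathcal B(z_*,y)+\mathcal B(y,y).
\]
For small $T$ and data near the fixed one, the right side is a contraction on a small ball. The solution is real-analytic in the data by the implicit function theorem.

Two solutions in $X^s\times Y^\ell$ with the same data satisfy $z-z'=\mathcal B(z+z',z-z')$. They therefore agree for a short time, and then on the whole interval by continuation. Thus uniqueness holds in all of $X^s\times Y^\ell$. This case contains the line $\ell=s-\frac12$, and in particular the critical point.

In the other two cases we take the solution and its uniqueness class from case (1) at a lower regularity, and then recover the missing derivatives.

\smallskip
(2) \underline{$s\le\ell\le s+1$}. Put $\kappa=s+1-\ell\in[0,1]$. By \eqref{range0}, we have $s\ge\ell_0+1$ and $s+\kappa\ge\ell_0+2\ge\frac d2$. If $\kappa=0$, then $s>\frac d2$. Case (1) gives a solution in $X^s\times Y^m$ for any $m<s$ close to $s$. We show that $\J_W|\nabla||u|^2$ is a sum of bounded multilinear expressions in $(u,w)$ with values in $C(I;H^\ell)$. This gives both regularity and analyticity.

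The terms $u_N\overline{u_M}$ with $M\approx N$ are bounded in $Y^\ell$ as in the proof of \eqref{W1}. To the others we apply \eqref{NF}, where now $F'=P_N(nu)$ and $F=P_M(nu)$. The boundary terms $\Theta(u_N,\overline{u_M})$ are summable in $C(I;H^\ell)$, because
\[
N^{-\kappa}\sum_{M\le N}M^{d/2-s}\lesssim1 .
\]

Let $\kappa>0$. Expand the cubic terms into pieces containing $n_K,u_{N_1},u_{N_2}$ with $N_1\ge N_2$. All dyadic parameters of such a piece are $O(N_*)$, where $N_*=\max(K,N_1)$. For $0\le\vartheta\le1$, interpolation with \eqref{Linf} bounds its $L^1H^\ell$ norm by a constant times
\begin{multline*}
N_*^{s-\kappa}\|n_K\|_{L^\infty L^{2/\vartheta}}\|u_{N_1}\|_{L^2L^{2/(1-\vartheta)}}\|u_{N_2}\|_{L^2L^\infty}\\
\lesssim N_*^{s-\kappa}K^{(1-\vartheta)d/2-m}N_1^{\vartheta(\ell_0+1)-s}\|w\|_{Y^m}\|u\|_{X^s}^2 .
\end{multline*}
If $K\ge N_1$, take $\vartheta=1$. Otherwise take $\vartheta=\kappa/(\ell_0+\frac32)$, for which $\vartheta(\ell_0+1)<\kappa$ and $(1-\vartheta)\frac d2<s$. For $m$ close to $s$, the coefficient is $O(N_*^{-c})$ in both cases, and the sum converges.

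If $\kappa=0$, the case $\kappa=1$ first gives $w\in C(I;H^s)$. Since $H^s$ is an algebra, $nu\in C(I;H^s)$. The cubic terms are then estimated in the same way as the boundary terms.

\smallskip
(3) \underline{$\ell+1\le s\le\ell+2$}. Case (1) gives a solution in $X^{\ell+1/2}\times Y^\ell$. Its component $w$ lies in the closed real subspace of $Y^\ell$ on which $(i\partial_t-|\nabla|)w$ is real. On this subspace, $n=\re w$ satisfies $\partial_tn=|\nabla|\im w$. It suffices to show that the linear solution operator
\[
U_wf=(1-\J_Sn)^{-1}S(t)f
\]
is bounded from $H^s$ to $C(I;H^s)$ and analytic in $w$. We trade two space derivatives for one time derivative, a device from \cite{Ka,OT}.

Choose $s_1\ge s$ with $2<s_1\le\ell+2$ and $(s_1,\ell)\ne(\ell_0+2,\ell_0)$. The Sobolev product rule gives $\|nf\|_{H^{s_1-2}}\lesssim\|n\|_{H^\ell}\|f\|_{H^{s_1}}$. By Proposition \ref{p:bil}, after shrinking $T$ and the neighborhood, $1-\J_Sn$ is invertible on $X^{\ell+1/2}$, $X^{s_1-1}$ and $X^{s_1-2}$. For $f\in H^{s_1}$, let $u=U_wf\in X^{s_1-1}$. By \eqref{S2},
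\[
v=(1-\J_Sn)^{-1}\big[iS(t)(\Delta f-n(0)f)+\J_S(u\,\partial_tn)\big]\in X^{s_1-2}.
\]

For large $\lambda$, the operator $\lambda-\Delta+n(t):H^{s_1}\to H^{s_1-2}$ is invertible, uniformly in $t$ and locally uniformly in $w$. This follows by splitting $n$ into a smooth part and a part which is small in $C(I;H^\ell)$. If $w$ and $f$ have bounded spectrum, then $u$ is smooth in $x$ and $v=\partial_tu$, so that
\[
u(t)=(\lambda-\Delta+n(t))^{-1}(\lambda u(t)+iv(t)).
\]
By continuity, this identity extends to all $w$ and $f$ under consideration. Hence $w\mapsto U_w$ is analytic with values in $\mathcal L(H^{s_1},C(I;H^{s_1}))$. The same holds with $\ell+\frac12$ in place of $s_1$, and interpolation gives it for $s$. \qed

\section{Proof of Theorem \ref{t:neg}}\label{s:neg}

We examine the second Picard iterate, as in \cite{Ki,KNS,CHN}. If the solution map has a $C^2$ extension, then by polarization all trigonometric polynomials $f,g$ and all $t\le T$ satisfy
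\begin{align}
\Big\|\int_0^tS(t-t')\big[(\cos(t'|\nabla|)g)\,S(t')f\big]dt'\Big\|_{H^s}&\lesssim\|g\|_{H^\ell}\|f\|_{H^s},\label{N1}\\
\Big\|\int_0^t\cos((t-t')|\nabla|)\Delta\big[S(t')g\,\overline{S(t')f}\big]dt'\Big\|_{H^{\ell-1}}&\lesssim\|g\|_{H^s}\|f\|_{H^s}.\label{N2}
\end{align}
For large $N$, take $t=cN^{-2}$ and
\[
g=\sum_{N\le|k|\le4N}e^{ik\cdot x},\qquad f=\sum_{|k|\le N}\langle k\rangle^{-2s}e^{ik\cdot x},\qquad\Sigma=\sum_{|k|\le N}\langle k\rangle^{-2s}\sim\|f\|_{H^s}^2 .
\]
All oscillating factors are then close to $1$. For $2N\le|k|\le3N$, the $k$-th Fourier coefficients of the two integrals therefore have moduli $\gtrsim N^{-2}\Sigma$ and $\gtrsim\Sigma$, respectively. It follows that
\[
\Sigma^{1/2}\lesssim\min(N^{\ell+2-s},N^{s+1-\ell}).
\]
Since $\Sigma^{1/2}\gtrsim1+N^{d/2-s}$, all the inequalities in \eqref{range} hold. For $s=\frac d2$ we have $\Sigma\sim\log N$, which excludes the two exceptional points. \qed

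\section{Appendix: the endpoint in dimension four}

Bourgain's conjecture on toral eigenfunctions \cite{Bo93b} predicts that
\begin{equation}\label{L4}
\|\varphi\|_{L^4(\T^3)}\le C\|\varphi\|_{L^2(\T^3)}\qquad\text{whenever }-\Delta\varphi=\lambda\varphi,
\end{equation}
with $C$ independent of $\lambda$. The classical argument loses a factor $\lambda^\varepsilon$, and we know of no published proof of \eqref{L4}.

\begin{proposition}
If the solution map of \eqref{Z} is $C^2$ near $0$ in $\mathcal H^{s,0}(\T^4)$ for some $s$, then \eqref{L4} holds.
\end{proposition}

\begin{proof}
Regard $\varphi$ as a function of $(x_2,x_3,x_4)$, and set
\[
f=e^{-iNx_1}\varphi,\qquad g=e^{i(2N+1)x_1}|\varphi|^2,\qquad h=e^{i(N+1)x_1}\varphi .
\]
Then $S(t)f\,\overline{S(t)h}=e^{i(2N+1)t}\bar g$. As $N\to\infty$ with $\varphi$ fixed, we have $\cos(t|\nabla|)g=\cos((2N+1)t)g+o(1)$ uniformly for $t\le T$. Pair the integral in \eqref{N1}, taken at time $T$, with $S(T)h$, and let $N\to\infty$. This gives $\frac T2\|g\|_{L^2}^2\lesssim\|g\|_{L^2}\|\varphi\|_{L^2}^2$. Since $\|g\|_{L^2}\sim\|\varphi\|_{L^4}^2$, we obtain \eqref{L4}.
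\end{proof}

\begin{thebibliography}{99}
\bibitem{BGHN} I. Bejenaru, Z. Guo, S. Herr, K. Nakanishi, \emph{Well-posedness and scattering for the Zakharov system in four dimensions}, Anal. PDE 8 (2015).
\bibitem{BH} I. Bejenaru, S. Herr, \emph{Convolutions of singular measures and applications to the Zakharov system}, J. Funct. Anal. 261 (2011).
\bibitem{BHHT} I. Bejenaru, S. Herr, J. Holmer, D. Tataru, \emph{On the 2D Zakharov system with $L^2$ Schr\"odinger data}, Nonlinearity 22 (2009).
\bibitem{Bo93} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I}, Geom. Funct. Anal. 3 (1993).
\bibitem{Bo93b} J. Bourgain, \emph{Eigenfunction bounds for the Laplacian on the $n$-torus}, Int. Math. Res. Not. (1993).
\bibitem{Bo94} J. Bourgain, \emph{On the Cauchy and invariant measure problem for the periodic Zakharov system}, Duke Math. J. 76 (1994).
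\bibitem{BD} J. Bourgain, C. Demeter, \emph{The proof of the $\ell^2$ decoupling conjecture}, Ann. of Math. 182 (2015).
\bibitem{BGT} N. Burq, P. G\'erard, N. Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. 126 (2004).
\bibitem{CHN} T. Candy, S. Herr, K. Nakanishi, \emph{The Zakharov system in dimension $d\ge4$}, J. Eur. Math. Soc. 25 (2023).
\bibitem{CIW} A. Carbery, M. Iliopoulou, H. Wang, \emph{Some sharp inequalities of Mizohata--Takeuchi-type}, Rev. Mat. Iberoam. 40 (2024).
\bibitem{CLPY} A. Carbery, Z. K. Li, Y. Pang, P.-L. Yung, \emph{A weighted formulation of refined decoupling and inequalities of Mizohata--Takeuchi-type for the moment curve}, arXiv:2510.04345.
\bibitem{DWWZ} Y. Deng, H. Wang, Y. Wang, Z. Zhao, \emph{On restricted-type Strichartz estimates and the applications}, arXiv:2508.18827.
\bibitem{GTV} J. Ginibre, Y. Tsutsumi, G. Velo, \emph{On the Cauchy problem for the Zakharov system}, J. Funct. Anal. 151 (1997).
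\bibitem{GN} Z. Guo, K. Nakanishi, \emph{Small energy scattering for the Zakharov system with radial symmetry}, Int. Math. Res. Not. (2014).
\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou, H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. 219 (2020).
\bibitem{HHK} M. Hadac, S. Herr, H. Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).
\bibitem{HTT} S. Herr, D. Tataru, N. Tzvetkov, \emph{Global well-posedness of the energy-critical nonlinear Schr\"odinger equation with small initial data in $H^1(\T^3)$}, Duke Math. J. 159 (2011).
\bibitem{Ka} T. Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987).
\bibitem{KT} M. Keel, T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998).
\bibitem{KV} R. Killip, M. Vi\c san, \emph{Scale invariant Strichartz estimates on tori and applications}, Math. Res. Lett. 23 (2016).
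\bibitem{KNS} S. Kinoshita, S. Nakamura, A. Sanwal, \emph{Decoupling inequality for paraboloid under shell type restriction and its application to the periodic Zakharov system}, arXiv:2212.01805.
\bibitem{Ki} N. Kishimoto, \emph{Local well-posedness for the Zakharov system on the multidimensional torus}, J. Anal. Math. 119 (2013).
\bibitem{Or} A. Ortiz, \emph{A sharp weighted Fourier extension estimate for the cone in $\R^3$ based on circle tangencies}, J. Anal. Math. 159 (2026).
\bibitem{OT} T. Ozawa, Y. Tsutsumi, \emph{Existence and smoothing effect of solutions for the Zakharov equations}, Publ. Res. Inst. Math. Sci. 28 (1992).
\bibitem{Ta} H. Takaoka, \emph{Well-posedness for the Zakharov system with the periodic boundary condition}, Differential Integral Equations 12 (1999).
\bibitem{Wa} J. Wang, \emph{Sharp shell-type bilinear decoupling and improved Strichartz estimates on tori}, arXiv:2608.19531.
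\end{thebibliography}

\end{document}
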